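\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\lc}{\mathrm{len}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tsys}{\ensuremath{\mathcal{T}}}
\newcommand{\sinf}{\ensuremath{S_{\infty}}}

\begin{document}

\title{A Short Proof of the Speedup Bound for EDF in the Sporadic DAG Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the sporadic DAG model, each task repeatedly releases a set of
precedence-constrained jobs with a common deadline. Bonifaci,
Marchetti-Spaccamela, Stiller and Wiese \cite{BMSW12} proved that whenever a
system of such tasks is feasible on $m$ unit-speed processors, EDF meets all its
deadlines on $m$ processors of speed $2-1/m$.

We give a short, self-contained proof of this theorem, and of the underlying
workload lemma for every speed. The proof chooses one interval and follows one
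chain of jobs. It needs no auxiliary schedule, no division of time into steps and
no case distinction. We also derive from it the pseudopolynomial schedulability
test with speedup $2-1/m+\eps$, in a simplified form.
\end{abstract}

\section{Introduction}\label{sec:intro}

A recurrent real-time task can profit from a multicore platform only if some of
its parts may run at the same time. The \emph{sporadic DAG model} \cite{BBMSW12}
records this parallelism in a directed acyclic graph (DAG), whose vertices are
sequential jobs and whose edges are precedence constraints. Every activation of a
task releases a fresh copy of its graph.

The standard online policy for such a workload is Earliest Deadline First (EDF).
On several processors EDF can miss deadlines that another schedule would meet, so
one asks how much additional speed makes up for the difference.

\paragraph{Previous results.}
For independent jobs on $m$ processors, Phillips, Stein, Torng and Wein
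\cite{PSTW02} showed that speed $2-1/m$ is both sufficient and necessary.
Bonifaci, Marchetti-Spaccamela, Stiller and Wiese \cite{BMSW12} extended the bound
to arbitrary systems of sporadic DAG tasks, and obtained a pseudopolynomial
schedulability test with speedup $2-1/m+\eps$; later versions of this work are
\cite{BMSW13,BWBMSS19}. Their proof compares EDF with a greedy schedule on
infinitely many processors. It takes the last moment at which EDF is behind on no
job, and shows that EDF does much work from then on. For this it distinguishes two
cases, and excludes one of them by an induction that matches the unit steps of the
greedy schedule with rescaled portions of the time in which EDF has an idle
processor. Li, Agrawal, Lu and Gill \cite{LALG13} also proved the bound $2-1/m$.
They cut time into steps and sub-steps, classify the steps, and track the lag of
EDF behind an ideal scheduler. Further analyses of EDF for DAG tasks include
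\cite{Baruah14,CA14,DL18}.\footnote{The detailed comparison in this paper is with
\cite{BMSW12}. The accounts of the other proofs rest largely on recollection and
were not checked against the full texts.}

\paragraph{This paper.}
We reverse the order of the argument in \cite{BMSW12}. Our interval is the longest
one that ends at the missed deadline and in which EDF does much work, so the work
estimate holds by definition. It remains to see that EDF is behind on no job at
the start of the interval. If it were, a single chain ending in that job would
allow us to extend the interval. This replaces both the case distinction and the
step-by-step simulation, and it applies directly to any feasible schedule.

The ingredients are classical. The chain is the one from Graham's analysis of list
scheduling \cite{Graham66}. The interval is Baker's maximal busy window
\cite{Baker03}, which has been applied to DAG tasks before, for example to bound
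carry-in work in \cite{DL18}. The step of picking a job on which the algorithm is
behind and returning to its release date is due, for independent jobs, to Phillips
et al.\ \cite{PSTW02}. The theorems are those of \cite{BMSW12}. Our contribution
is only the combination of these ideas into a proof of three short paragraphs.

Section~\ref{sec:defns} fixes the terminology. Section~\ref{sec:edf} contains the
whole proof of the speedup bound. Section~\ref{sec:test} shows that the same lemma
also yields the pseudopolynomial test.

\section{Model and definitions}\label{sec:defns}

A \emph{collection of jobs} $J$ is a set of jobs with acyclic precedence
constraints.
\begin{itemize}
\item Job $j$ has a release date $r_j\ge 0$, a deadline $d_j\ge 1$ and a
processing time $p_j\ge 1$, all integers. It is \emph{due by} $d$ if $d_j\le d$.
\item A \emph{chain} is a sequence of jobs, each a predecessor of the next. Its
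\emph{length} is its total processing time.
\item $J$ is \emph{normal} if each job shares its release date and its deadline
with all its predecessors.
\end{itemize}

A \emph{task system} $\tsys$ consists of tasks $\tau_i=(G_i,D_i,T_i)$,
$i=1,\ldots,n$. Here $G_i=(V_i,E_i)$ is a DAG with a processing time $p_v$ at each
vertex $v$, and $D_i,T_i$ are positive integers, in no particular relation to each
other. Task $\tau_i$ releases \emph{dag-jobs} at nonnegative integer times that
are at least $T_i$ apart. A dag-job released at $r$ is a copy of $G_i$ whose jobs
all have release date $r$ and deadline $r+D_i$. Thus $\tsys$ generates only normal
collections. We write $\lc(G_i)$ for the maximum length of a chain in $G_i$, and
$\vol(G_i)=\sum_{v\in V_i}p_v$.

A collection may be infinite, provided that only finitely many jobs are due by any
given time. This is automatic if it is generated by a task system, or if its
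deadlines can be met on finitely many processors.

\paragraph{Feasibility and schedulability.}
A job is \emph{available} when it is released and unfinished and all its
predecessors are complete. A schedule runs only available jobs, each on at most
one processor at a time, and may preempt and migrate them. A processor of speed
$\alpha$ does $\alpha$ units of work per unit of time. A schedule is
\emph{feasible} if it meets every deadline, and a collection is feasible on a
platform if it has such a schedule there.

On $m$ processors, EDF always runs $m$ available jobs with earliest deadlines, or
all available jobs if there are fewer. Ties may be resolved in any way. Late jobs
are not discarded, so EDF eventually completes every job of a normal collection. A
collection is \emph{EDF-schedulable} if EDF meets all its deadlines. A task system
is feasible, or EDF-schedulable, if every collection that it can generate is.

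\paragraph{Speedup bounds.}
An \emph{EDF-schedulability test with speedup $s$} accepts or rejects a given task
system. Every accepted system must be EDF-schedulable on $m$ processors of speed
$s$, and every rejected system must be infeasible on $m$ processors of unit speed.

\section{Analysis of EDF}\label{sec:edf}

The following lemma says that a deadline miss under EDF points to an interval in
which every feasible schedule is heavily loaded. It is Lemma~1 of \cite{BMSW12},
with the additional information that the interval has integer endpoints.

\begin{lemma}\label{lem:main}
Let $J$ be a normal collection, let $\alpha\ge1$, and put $\mu=\alpha m-m+1$.
Suppose that EDF misses a deadline $d$ on $m$ processors of speed $\alpha$. Then
there is an integer $t\in[0,d]$ such that every feasible schedule for $J$, on any
number of unit-speed processors, does more than $\mu(d-t)$ units of work during
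$[t,d]$ on jobs due by $d$.
\end{lemma}

\begin{proof}
We count only work on jobs due by $d$. Call an interval $[a,b]$ \emph{dense} if
EDF does at least $\mu(b-a)$ work in it. Let $t\ge0$ be the smallest integer for
which $[t,d]$ is dense; it exists because $[d,d]$ is dense. Let $S$ be any
feasible unit-speed schedule. We claim that \emph{by time $t$, EDF has processed
at least as much as $S$ of every job due by $d$.} The lemma follows from this.
Indeed, EDF does at least $\mu(d-t)$ work in $[t,d]$ and still does not finish, so
it has more than $\mu(d-t)$ work left at time $t$. By the claim so has $S$, and
$S$ completes this work by $d$.

Suppose that the claim fails for a job $j$, and let $r=r_j$. Then $S$ starts $j$
before $t$, so $r<t$. Under EDF, each job becomes available either at its release
date or at the completion of a predecessor. Tracing these predecessors back from
$j$ gives a chain $K$ ending in $j$, in which the first job becomes available at
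its release date and every other job when the previous one completes. By
normality, all jobs of $K$ are released at $r$ and due by $d$. Since EDF has not
completed $j$ by time $t$, some job of $K$ is available to EDF at every moment of
$[r,t]$.

Let $y$ be the total time in $[r,t]$ during which EDF runs a job of $K$. At time
$t$, the schedule $S$ is ahead on $j$ and has therefore completed the rest of $K$.
So it has done more work on $K$ than EDF has. As $S$ runs the jobs of $K$ one at a
time and not before $r$, this gives $\alpha y<t-r$. During the other $t-r-y$ time
units, EDF keeps an available job of $K$ waiting, and hence runs $m$ jobs due by
$d$. Its work in $[r,t]$ is thus at least
\[
\alpha m\,(t-r-y)+\alpha y \;=\; \alpha m\,(t-r)-(m-1)\,\alpha y \;\ge\; \mu\,(t-r).
\]
So $[r,t]$ is dense, and then so is $[r,d]$. This contradicts the choice of $t$.
\qed
\end{proof}

The speedup bound is the case $\mu=m$.

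\begin{theorem}\label{thm:main}
If a normal collection of jobs has a feasible schedule on $m$ unit-speed
processors, then EDF meets all its deadlines on $m$ processors of speed $2-1/m$.
\end{theorem}

\begin{proof}
For $\alpha=2-1/m$ we have $\mu=m$. If EDF missed a deadline $d$, then by
Lemma~\ref{lem:main} the feasible schedule would do more than $m(d-t)$ work in
some interval $[t,d]$, which exceeds the capacity of its processors.
\qed
\end{proof}

Applying the theorem to each collection that a task system can generate, we get
the bound for recurrent tasks.

\begin{corollary}
For a sporadic DAG task system, feasibility on $m$ unit-speed processors implies
EDF-schedulability on $m$ processors of speed $2-1/m$.
\end{corollary}

No smaller speed suffices, even for collections of independent jobs \cite{PSTW02}.
Normality, on the other hand, can be weakened. If we take $r$ to be the release
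date of the first job of $K$, the proof of Lemma~\ref{lem:main} works for
arbitrary release dates, as long as no job has an earlier deadline than one of its
predecessors.

\section{The pseudopolynomial test}\label{sec:test}

To turn Lemma~\ref{lem:main} into a test we use the work function of
\cite{BMSW12}, which we write in closed form. Fix a task system $\tsys$ and let
\[
U=\sum_{i=1}^n \vol(G_i)/T_i, \qquad P=\sum_{i=1}^n \vol(G_i).
\]
For $v\in V_i$, let $f_v$ be the maximum length of a chain of $G_i$ ending in $v$.
Let $\sinf$ be the schedule that gives each job a unit-speed processor of its own
and runs it as soon as it is available. In a dag-job released at $r$, it runs $v$
during $[r+f_v-p_v,\,r+f_v]$, and no unit-speed schedule can start $v$ earlier. In
particular, $\sinf$ is feasible if $\lc(G_i)\le D_i$ for all $i$. For integers
$t\ge0$ define
\[
w(t)=\sum_{i=1}^n\ \sum_{v\in V_i}\ \sum_{k\ge0}
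\min\bigl\{p_v,\ (t-kT_i-D_i+f_v)^+\bigr\},
\]
where $x^+=\max\{x,0\}$.

\begin{lemma}\label{lem:work}
Suppose that $\lc(G_i)\le D_i$ for all $i$. Then $w(t)$ is the maximum, over all
collections generated by $\tsys$ and all integers $d\ge t$, of the work that
$\sinf$ does during $[d-t,d]$ on jobs due by $d$. Moreover, $w(t)\le Ut+P$.
\end{lemma}

\begin{proof}
Since $f_v\le D_i$, only the terms with $k<t/T_i$ can be nonzero. Hence
$w(t)\le\sum_i\lceil t/T_i\rceil\vol(G_i)\le Ut+P$.

In a dag-job of $\tau_i$ with deadline $d-x$, where $x\ge0$, the schedule $\sinf$
completes $v$ at time $d-x-D_i+f_v\le d$. Its work on $v$ during $[d-t,d]$ is
therefore $\min\{p_v,(t-x-D_i+f_v)^+\}$, which is nonincreasing in $x$. Number the
dag-jobs of $\tau_i$ due by $d$ as $k=0,1,\ldots$, starting from the latest.
Dag-job $k$ has $x\ge kT_i$, so the total work is at most $w(t)$. Equality holds
if $d=t+\max_iD_i$ and each $\tau_i$ releases its dag-jobs at the times
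$d-D_i-kT_i$ with $0\le k<t/T_i$.
\qed
\end{proof}

\begin{theorem}\label{thm:test}
For every $\eps>0$, sporadic DAG task systems admit an EDF-schedulability test
with speedup $2-1/m+\eps$ that runs in pseudopolynomial time.
\end{theorem}

\begin{proof}
The test accepts $\tsys$ if and only if
\begin{enumerate}
\item[(a)] $\lc(G_i)\le D_i$ for all $i$,
\item[(b)] $U\le m$, and
\item[(c)] $w(t)\le mt$ for all integers $t$ with $0\le t\le P/(\eps m)$.
\end{enumerate}
The values $f_v$, and with them $\lc(G_i)$, can be computed in topological order.
Once (a) holds, $w(t)$ is a sum of at most $t\sum_i|V_i|$ terms. So the running
time is polynomial in the input size, $P$ and $1/\eps$.

Suppose that the test rejects, and consider the first condition that fails. If it
is (a), some chain does not fit between its release date and its deadline. If it
is (b), let every task release dag-jobs as often as possible from time $0$. The
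work released before time $t$ is at least $Ut$ and is due by $t+\max_iD_i$; for
large $t$ it exceeds $m(t+\max_iD_i)$. If it is (c), take $t$ with $w(t)>mt$, and
a collection and a time $d$ that attain the maximum in Lemma~\ref{lem:work}. No
unit-speed schedule is ever ahead of $\sinf$ on any job, so at time $d-t$ each of
them has more than $mt$ work left that is due by $d$. In all three cases $\tsys$
is infeasible on $m$ unit-speed processors.

Suppose that the test accepts. Then $w(t)\le(1+\eps)mt$ for every integer $t\ge0$.
This follows from (c) if $t\le P/(\eps m)$, and from $w(t)\le Ut+P$ and (b)
otherwise. For $\alpha=2-1/m+\eps$ we have $\mu=(1+\eps)m$. If EDF missed a
deadline $d$ at this speed, then Lemma~\ref{lem:main} applied to $\sinf$, together
with Lemma~\ref{lem:work}, would give an integer $t\in[0,d]$ with
$w(d-t)>(1+\eps)m(d-t)$, a contradiction.
\qed
\end{proof}

The test of \cite{BMSW12} evaluates a piecewise linear approximation of the work
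function at its breakpoints only. That is faster when processing times are large,
but it is not needed for Theorem~\ref{thm:test}.

\end{document}
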